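\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qexists}{\textsf{Exists}}
\newcommand{\qcount}{\textsf{Count}}
\newcommand{\qreport}{\textsf{Report}}

\title{Gapped Indexing for Consecutive Occurrences below $n^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gapped index for consecutive occurrences stores a string of length $n$. Given patterns $P_1$ and $P_2$ and a range $[\alpha,\beta]$, it finds the places where $P_1$ is followed by $P_2$ at a distance in $[\alpha,\beta]$, with neither pattern starting in between. Bille, G{\o}rtz, Pedersen, and Steiner gave near-linear space indexes that, after reading the patterns, use $\Ot(n^{2/3})$ time for existence and counting and $\Ot(n^{2/3}\occ^{1/3})$ time for reporting $\occ$ pairs. They asked whether this can be improved. We improve all three bounds by polynomial factors, in linear space. Existence takes $\Ot(n^{3/5})$ time, reporting takes $\Ot(n^{3/5}(1+\occ)^{2/5})$ time, and exact counting takes $O(n^{0.665})$ time. We then show that $3/5$ is not the optimal exponent for existence either. The main tools are a decomposition of the suffix tree that makes consecutiveness a local condition, an inversion scheme for functions with a small range, and a compressed histogram of sums whose errors can be found and corrected at query time.
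\end{abstract}

\section{Introduction}
A string index represents a string $S$ so that the occurrences of a pattern can be detected, counted, or listed without reading all of $S$. Many applications ask for pairs of occurrences at a prescribed distance. In \emph{gapped indexing}~\cite{BGLPRS24} the two occurrences belong to two patterns and may be separated by anything. In \emph{indexing for consecutive occurrences}~\cite{NT16} they are neighboring occurrences of a single pattern.

Bille, G{\o}rtz, Pedersen, and Steiner~\cite{BGPS21} introduced the version with two patterns and neighboring occurrences, \emph{gapped indexing for consecutive occurrences}. For a string of length $n$ and a parameter $\tau$, they select $O(n/\tau)$ suffix tree nodes and tabulate an answer for every two selected nodes and every distance up to $n/\tau$. A query then takes $\Ot(\tau)$ time once the patterns are read.\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$. Their degree never depends on the parameters that we tune.} The table has $(n/\tau)^3$ entries, so linear space forces $\tau=\Omega(n^{2/3})$. They also proved a conditional lower bound of about $\sqrt n$ and asked for a better data structure or a stronger lower bound. To our knowledge, their upper bounds have not been improved since.

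We show that most of this table need not be stored, and obtain polynomially faster queries of all three kinds.

\subsection{Setup and Results}
An occurrence of a pattern is identified with its starting position. A pair $(i,j)$ with $i<j$ is a \emph{consecutive occurrence} of nonempty patterns $P_1$ and $P_2$ if $P_1$ occurs at $i$, $P_2$ occurs at $j$, and neither occurs strictly between $i$ and $j$. It is \emph{valid} for $[\alpha,\beta]$ if $\alpha\le j-i\le\beta$. On input $(P_1,P_2,\alpha,\beta)$,
\begin{itemize}
\item \qexists\ tells whether some consecutive occurrence is valid,
\item \qcount\ returns the number $\occ$ of valid consecutive occurrences, and
\item \qreport\ lists them.
\end{itemize}
We use a word RAM with $\Theta(\log n)$-bit words and measure space in words. All queries below are deterministic and always correct, and their time bounds hold in the worst case. Only the preprocessing is randomized; it takes expected polynomial time.

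\begin{theorem}\label{thm:main}
Every string of length $n$ has an $O(n)$ space index that answers
\begin{enumerate}[(i)]
\item \qexists\ queries in $O(|P_1|+|P_2|)+\Ot(n^{3/5})$ time,
\item \qreport\ queries in $O(|P_1|+|P_2|)+\Ot(n^{3/5}(1+\occ)^{2/5})$ time, and
\item \qcount\ queries in $O(|P_1|+|P_2|+n^{0.665})$ time.
\end{enumerate}
\end{theorem}

Up to logarithmic factors, this improves on~\cite[Theorem~1]{BGPS21} by $n^{1/15}$ for existence and by $(n/(1+\occ))^{1/15}$ for reporting. The space for reporting also drops from $O(n\log n)$ to $O(n)$. The gain for counting is much smaller, but it rules out an $n^{2/3-o(1)}$ lower bound for that query too. For existence we prove two further bounds.

\begin{theorem}\label{thm:further}
Apart from $O(|P_1|+|P_2|)$ time for the patterns, \qexists\ queries can be answered
\begin{enumerate}[(i)]
\item in $\Ot(\tau)$ time with $\Ot((n/\tau)^{5/2})$ space, for every $\sqrt n\le\tau\le n^{3/5}$, and
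\item in $O(n^{3/5-\epsilon})$ time with $O(n)$ space, for an absolute constant $\epsilon>0$.
\end{enumerate}
\end{theorem}

By (i), query time $\Ot(\sqrt n)$ needs only $\Ot(n^{5/4})$ space, where the table of~\cite{BGPS21} takes $n^{3/2}$. The constant in (ii) is extremely small. Its purpose is to show that no lower bound can match Theorem~\ref{thm:main}(i). We do not reach $\sqrt n$ time in linear space.

\subsection{Techniques}
We first split the occurrences of each pattern into a few canonical pieces, called \emph{rows}, of total size $\Ot(n)$. Two rows define a function that sends each candidate occurrence to its distance, and a query asks about the preimage of a value. Since the candidates lie in disjoint parts of $S$, a function with $M$ arguments has at most $n/M$ values.

For existence and reporting we exploit this small range. The query samples the function to learn its frequent values. Few arguments are left for the other values, so we can pack them into a smaller domain and invert the function there.

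Counting needs a different idea, since even the frequent values must be counted exactly. Each distance is a sum $x+y$, where $x$ depends on one row and $y$ on the other. We store a short linear sketch of the histogram of these sums. The sketch treats some candidates incorrectly, but each of them has an unusual $x$ or an unusual $y$. We can therefore find them in one row at a time and repair the count.

\subsection{Related Work}
Consecutive occurrences of a single pattern can be reported in optimal time with near-linear space~\cite{NT16}; see~\cite{BCLPV26} for counting them. Gawrychowski et al.~\cite{GGSS23} treat two patterns in compressed strings, with only an upper bound on the distance. The lower bound of~\cite{BGPS21} assumes the Strong SetDisjointness Conjecture~\cite{GKLP17}. See Smith~\cite{Smi26} for recent results against conjectures of this kind. Our results are unconditional.

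Function inversion goes back to Hellman~\cite{Hel80} and Fiat and Naor~\cite{FN99}, and Lemma~\ref{lem:chains} is a version of their scheme. Recomputing the frequent values during the query is an idea of Golovnev, Guo, Peters, and Stephens-Davidowitz~\cite{GGPS23}. Dinur and Golovnev~\cite{DG25} apply it to many small functions that share their random choices, and this is the work closest to our Section~\ref{sec:exists}. We add the dependence on the size of the range. Inversion was brought to gapped indexing by Bille et al.~\cite{BGLPRS24}. Dinur et al.~\cite{DGYZ26} improve their bounds using a scheme that lists all preimages. These indexes concern arbitrary pairs of occurrences and use polynomially more than linear space. Inversion has also been used to reduce the space of indexes for mismatches~\cite{BBM26}. Our recursion for reporting follows Cohen and Porat~\cite{CP10} and~\cite{BGPS21}.

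Splitting the test $z=x+y$ into a low-degree part and parts that can be handled separately is in the spirit of work on shifts and addressing~\cite{PRS97,BGKL03}, cap sets~\cite{CLP17,EG17}, and matrix rigidity~\cite{AW17}. Lemma~\ref{lem:sphere} adapts the convexity argument of Behrend~\cite{Beh46}, in the form used by Alon, Moitra, and Sudakov~\cite{AMS12}, to addition with carries.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:rows} reduces all queries to pairs of rows. Section~\ref{sec:exists} proves Theorems~\ref{thm:main}(i) and~\ref{thm:further}(i). Sections~\ref{sec:report} and~\ref{sec:count} prove Theorem~\ref{thm:main}(ii) and~(iii). Section~\ref{sec:below} combines our two methods to prove Theorem~\ref{thm:further}(ii).

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{0,\dots,k-1\}$, and $\one[\cdot]$ is $1$ if its condition holds and $0$ otherwise. A \emph{dyadic interval} is an integer interval $[im,(i+1)m)$ with $i\ge0$ and $m$ a power of two. Its \emph{parent} is the dyadic interval of length $2m$ containing it.

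\paragraph{Strings.}
By appending distinct new letters, we may assume that $n$ is a sufficiently large power of two and that the last letter of $S$ is unique. The suffix tree~\cite{Wei73} then has one leaf for each position in $[n]$. With perfect hashing~\cite{FKS84} it takes $O(n)$ space. In $O(|P|)$ time it either finds that $P$ does not occur or returns a node whose leaves are the occurrences of $P$. The leaves below a node form an interval of the suffix array.

\paragraph{Orthogonal range successor.}
We store the structure of Nekrich and Navarro~\cite{NN12} on the suffix array. It takes $O(n)$ space. Given an interval of the array and a position of $S$, it returns the predecessor and successor of that position among the entries of the interval in $O(\log n)$ time.

\paragraph{Random choices.}
An event holds \emph{with high probability} (w.h.p.) if its failure probability can be made $n^{-c}$, for any constant $c$, by adjusting constant factors. We rely on polynomially many such events, each checkable in polynomial time. The preprocessing repeats its choices until all of them hold.

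When we preprocess a function, we distinguish the \emph{seed}, which consists of random choices independent of the function, from the \emph{advice}, which depends on it. By the union bound, all functions with the same numerical parameters can share one seed. There will be only $\Ot(1)$ parameter settings.

\section{Decomposition into Rows}\label{sec:rows}

\subsection{Blocks and States}
For $L\in\{2,4,\dots,n\}$, a \emph{block of level $L$} is a dyadic interval of length $L$ in $[n]$. Let $\mu_t$ be the first position in the right half of block $t$. We say that $t$ \emph{splits} $(i,j)$ if $i$ is in its left half and $j$ in its right half. Every pair $i<j$ is split by exactly one block, the smallest one containing both positions.

The \emph{state} of a set $X\subseteq[n]$ in $t$ is the pair $(\ell,r)$, where $\ell$ is the last element of $X$ in the left half of $t$ and $r$ is the first element of $X$ in the right half. We put $\ell=-\infty$ or $r=\infty$ if there is no such element.

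Let the occurrence sets of $P_1$ and $P_2$ have states $(\ell,r)$ and $(\ell',r')$ in $t$. The only consecutive occurrence that $t$ can split is $(\ell,r')$. This pair is a consecutive occurrence if and only if
\begin{equation}\label{eq:local}
\ell\text{ and }r'\text{ are finite},\qquad \ell'\le\ell,\qquad r'\le r .
\end{equation}

\subsection{Rows}
A \emph{row} $A$ of level $L$ is a set of blocks of level $L$, each labeled with a state. It is laid out in $|A|$ \emph{slots}, where $|A|\le n/L$ is a power of two. Every block of $A$ occupies its own slot, and the remaining slots are vacant. Rows are not stored explicitly. Each has a name of $O(1)$ words.

\begin{lemma}\label{lem:rows}
There are a family of rows with $\sum_A|A|=O(n\log^3n)$ and an $O(n)$ space structure supporting the following operations in $\Ot(1)$ time.
\begin{enumerate}[(a)]
\item Given a row and a slot, return its block, if any. Given a row and a block, decide whether the row contains the block and, if so, return its label.
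\item Given a suffix tree node with leaf set $X$, return $O(\log^2n)$ pairwise disjoint rows that together contain every block meeting $X$. Every block of these rows is labeled with the state of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the suffix tree into heavy paths~\cite{ST83}, always continuing to a child with the most leaves. Let $N_\pi$ be the number of leaves below the top of path $\pi$. Each leaf is counted for at most $1+\log n$ paths, so $\sum_\pi N_\pi=O(n\log n)$.

Fix a path and write $N=N_\pi$. The suffix array intervals of its nodes are nested. Start at its leaf and pass from each interval to the next by adding one entry at a time, first on the left and then on the right. This gives sets $\emptyset=X_0\subset X_1\subset\dots\subset X_N$, where $X_q=X_{q-1}\cup\{e_q\}$. Each is an interval of the suffix array, and the leaf set of every node on the path is among them. Put $X_q=X_N$ for $q>N$.

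We store the nodes of each path in an array. A binary search then gives $e_q$ and the interval of $X_q$, and two range successor queries give the state of $X_q$ in any block. As $q$ grows, the first component of this state never decreases and the second never increases. Hence the state is constant on an interval of indices $q$ exactly when it is the same at both ends.

For every level $L$ and every dyadic interval $I=[im,(i+1)m)$ with $1\le i\le N/m$ we create one row. Let $I'$ be the parent of $I$. The row contains the blocks whose state is constant on $I$ but not on $I'$, labeled with their state on $I$. Membership and labels are thus found by computing four states.

If $n/L\le2m$, the row has one slot for each block of level $L$. Otherwise its slots are the $2m$ indices in $I'$, and a block $t$ of the row occupies the first $q\in I'$ at which its state differs from its state at $\min I'$. This index satisfies $\min I'<q\le N$ and $e_q\in t$. So the only candidate for slot $q$ is the block containing $e_q$, and $O(1)$ states suffice to test it. This proves (a). Each choice of $\pi$, $L$, and $m$ contributes at most $2N_\pi$ slots, which gives the bound on the total size.

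For (b), write $X=X_p$ on the heavy path of the node, with $1\le p\le N$. Return the rows of all levels for all dyadic intervals that contain $p$ but not $0$. A block belongs to the row for $I$ exactly when $I$ is the largest dyadic interval around $p$ on which its state is constant. The rows are therefore disjoint and correctly labeled. If the block meets $X$, its states at $0$ and $p$ differ. Then this largest interval exists and avoids $0$.
\end{proof}

\subsection{Elementary Queries}
A \emph{triple} $(A,B,h)$ consists of two rows of the same level $L$ and a power of two $h\le L$. A block $t$ is \emph{active} if it lies in both rows and its labels $(\ell,r)$ in $A$ and $(\ell',r')$ in $B$ satisfy~\eqref{eq:local}. Its distance is then $x_t+y_t\in[L]$, where
\[
x_t=\mu_t-\ell \qquad\text{and}\qquad y_t=r'-\mu_t .
\]
Note that $x_t$ is determined by $A$ and $y_t$ by $B$. For $d\in[L/h]$ define
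\[
E(A,B,h,d)=\{\,t\text{ active}:\lfloor (x_t+y_t)/h\rfloor=d\,\}.
\]
An \emph{elementary query} asks whether such a set is nonempty, for its size, or for its elements.

Given $(P_1,P_2,\alpha,\beta)$, we locate both patterns and apply Lemma~\ref{lem:rows}(b) to each. A block that splits a consecutive occurrence meets both occurrence sets, so it is active for exactly one of the resulting pairs $(A,B)$. Conversely, every active block of such a pair splits a consecutive occurrence. For each level we partition $[\alpha,\beta]\cap[L]$ into $O(\log n)$ dyadic intervals $[dh,(d+1)h)$. The valid occurrences now correspond one-to-one to the elements of $O(\log^4n)$ disjoint sets $E(A,B,h,d)$. \emph{It therefore suffices to answer elementary queries.}

For a triple we always write
\[
a=\min(|A|,|B|),\qquad b=\max(|A|,|B|),
\]
and call $(a,b,L)$ its \emph{type}. There are $O(\log^3n)$ types, so we can bound space one type at a time. By the definition of rows and Lemma~\ref{lem:rows},
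\begin{equation}\label{eq:types}
L\le n/b,\qquad\text{and there are }\Ot\bigl(n^2/(ab)\bigr)\text{ triples of type }(a,b,L).
\end{equation}

The \emph{distance function} $f\colon[a]\to[L]\cup\{\bot\}$ of a triple is defined on the slots of its smaller row. It sends a slot holding an active block $t$ to $\lfloor(x_t+y_t)/h\rfloor$ and every other slot to $\bot$. We can evaluate $f$ in $\Ot(1)$ time, and $f^{-1}(d)$ represents $E(A,B,h,d)$.

Two simple methods are always available. A \emph{scan} evaluates $f$ everywhere, in $\Ot(a)$ time and with no stored data. A \emph{table} of $O(L)$ words holds all the sizes $|f^{-1}(d)|$. Whenever we store data for a triple, we reach it through a balanced search tree, at a cost of $O(1)$ extra words.

\section{Existence}\label{sec:exists}

\subsection{Inverting Functions with a Small Range}
We begin with the chain method of~\cite{Hel80,FN99}. We include a proof because we need all preimages, worst-case time, and a separate bound on the seed. All parameters are at most polynomial in $n$.

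\begin{lemma}\label{lem:chains}
Let $w,k\ge1$ be integers, and let $F\colon[N]\to[N']\cup\{\bot\}$ take each value in $[N']$ at most $w$ times. With a seed of $\Ot(wk(N+N'))$ words and advice of $\Ot(N/k)$ words, w.h.p.\ we can list $F^{-1}(y)$ for every $y\in[N']$ using $\Ot(wk^2)$ time and evaluations of $F$.
\end{lemma}

\begin{proof}
If $N<4wk^2$, evaluate $F$ everywhere. Otherwise let $c=\lfloor N/(4wk^2)\rfloor\ge N/(8wk^2)$. Give each point with value $\bot$ a private new value, so that $F$ maps into $[N+N']$.

One \emph{trial} uses a uniformly random function $g\colon[N+N']\to[N]$ and $c$ independent uniform starting points, all kept in the seed. A starting point $x_1$ generates the \emph{chain} $x_1,\dots,x_k$, where $x_{i+1}=g(F(x_i))$. A chain is \emph{clean} if its $k$ values $F(x_i)$ are distinct and none of them appears on another chain of the trial. For each clean chain, the advice holds $x_1$ in a dictionary under the key $F(x_k)$.

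Given $y$, generate the first $k$ terms of the sequence $y,F(g(y)),\dots$, stopping at the first key of the dictionary. Regenerate the chain of that key, if one was found, and output its points with value $y$. This takes $O(k)$ evaluations and lookups. If a preimage of $y$ lies on a clean chain, the sequence follows that chain and meets no other key first. So this preimage is found.

Fix a point $x$, one of the $c$ chains, and an index $i$. The chain equals any given sequence of $k$ points with distinct values with probability $N^{-k}$. At least $(N-kw)^{k-1}$ such sequences have $x_i=x$. Hence the chain has distinct values and $x_i=x$ with probability at least $(1-k^2w/N)/N\ge3/(4N)$.

Condition on such a sequence and reveal the other chains point by point. Until one of its $k$ values appears, every revealed point is either fresh and uniform or a repetition of an earlier point of the other chains. So one of these values appears with probability at most $ck\cdot kw/N\le1/4$. Thus the chain is clean and has $x_i=x$ with probability at least $1/(2N)$. These $ck$ events are disjoint, so $x$ lies on a clean chain with probability at least $ck/(2N)\ge1/(16wk)$.

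With $O(wk\log n)$ independent trials, w.h.p.\ every point lies on a clean chain in some trial. A query runs all trials and removes duplicates. Each trial has $O(c)$ words of advice and $O(N+N')$ words of seed, and the bounds follow.
\end{proof}

\begin{lemma}\label{lem:range}
Let $f\colon[M]\to[L]\cup\{\bot\}$ be computable in $\Ot(1)$ time, and let $L\le\tau\le M$. With advice of
\[
\Ot\bigl((M/\tau)^{3/2}L^{1/2}\bigr)
\]
words and a seed of $\Ot\bigl((ML\tau)^{1/2}+(ML/\tau)^{3/2}\bigr)$ words, w.h.p.\ we can decide for every $d\in[L]$ in $\Ot(\tau)$ time whether $f$ takes the value $d$.
\end{lemma}

\begin{proof}
Put $\rho=M/\tau\ge1$. If $\rho>L$, a table fits in the advice. So assume $\rho\le L$, which means $M\le(ML\tau)^{1/2}$.

The seed contains a sample of $[M]$ that includes each point independently with probability $1/\rho$. It also assigns each point, independently and uniformly, to one of $\lceil\rho L\rceil$ buckets. The sample and the buckets are stored as lists. W.h.p.\ the sample has $\Ot(\tau)$ points and each bucket has $\Ot(\tau/L)$ points.

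Call a value in $[L]$ \emph{light} if $f$ does not take it on the sample, and call its preimages light points. A value with $u$ preimages is light with probability at most $e^{-u/\rho}$. So w.h.p.\ every light value has at most $w=O(\rho\log n)$ preimages, and there are at most $wL$ light points. The buckets are independent of the sample. By a Chernoff bound, w.h.p.\ each bucket contains at most $K=O(\log n)$ light points.

Define $F$ on the $N=K\lceil\rho L\rceil$ pairs $(u,i)$, where $u$ is a bucket and $1\le i\le K$. Let $F(u,i)$ be the value under $f$ of the $i$th light point of $u$, or $\bot$ if there is none. Then $F$ takes exactly the light values that $f$ takes, each at most $w$ times. Apply Lemma~\ref{lem:chains} with $k=\lceil(L/\rho)^{1/2}\rceil=\Theta((L/\rho)^{1/2})$. The advice has $\Ot(\rho L/k)=\Ot(\rho^{3/2}L^{1/2})$ words. The additional seed has $\Ot(\rho k\cdot\rho L)=\Ot((\rho L)^{3/2})$ words.

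A query first evaluates $f$ on the sample and marks the values in an array of length $L$. If $d$ is marked, the answer is yes. Otherwise $d$ is light, and we compute $F^{-1}(d)$. With the marks at hand, we evaluate $F$ in $\Ot(\tau/L)$ time by reading one bucket. We need $\Ot(wk^2)=\Ot(L)$ evaluations, so the total time is $\Ot(\tau)$.
\end{proof}

\subsection{Data Structure}
Fix $\sqrt n\le\tau\le n^{2/3}$. We store the structure of Lemma~\ref{lem:rows}. For every triple with $a>\tau$, we also store the advice of Lemma~\ref{lem:range} for its distance function. The lemma applies because $L\le n/b<n/\tau\le\tau$.

\paragraph{Space Analysis.}
Since $aL\le n$, the seeds take $\Ot((n\tau)^{1/2}+(n/\tau)^{3/2})=o(n)$ words. By~\eqref{eq:types}, the advice for one type takes, up to polylogarithmic factors,
\begin{equation}\label{eq:space}
\frac{n^2}{ab}\Bigl(\frac a\tau\Bigr)^{3/2}\Bigl(\frac nb\Bigr)^{1/2}
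\le\frac{n^{5/2}}{\tau^{3/2}\,b}\le\Bigl(\frac n\tau\Bigr)^{5/2}
\end{equation}
words. The total space is $O(n)+\Ot((n/\tau)^{5/2})$.

\subsection{Query Algorithm}
We answer an elementary query by a scan if $a\le\tau$, and by Lemma~\ref{lem:range} otherwise. Both take $\Ot(\tau)$ time. This proves Theorem~\ref{thm:further}(i). For $\tau=n^{3/5}\log^cn$ with a large enough constant $c$, the space is $O(n)$, which proves Theorem~\ref{thm:main}(i).

\section{Reporting}\label{sec:report}
To list $f^{-1}(d)$ we repeatedly halve the domain of $f$, and use Lemma~\ref{lem:range} to discard the parts without a preimage. Smaller parts get smaller time budgets.

\subsection{Data Structure}
Let $\tau=n^{3/5}\log^cn$ and $\tau_j=\tau2^{-3j/5}$. For each triple, arrange the dyadic subintervals of $[a]$ in a binary tree. A node of depth $j$ has $M=a/2^j$ slots. Call it \emph{large} if $M>\tau_j$, or equivalently
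\begin{equation}\label{eq:large}
a>\tau2^{2j/5},
\end{equation}
and \emph{small} otherwise. Since $2^j\le n$, we have $\tau_j\ge1$, so all leaves are small.

For every large node we store the advice of Lemma~\ref{lem:range}, with parameter $\tau_j$, for the restriction of $f$ to that node. The lemma applies: by~\eqref{eq:large} and $2^{j/5}\le n^{1/5}\le\tau^2/n$, we have $L\le n/a<n2^{-2j/5}/\tau\le\tau_j$.

\paragraph{Space Analysis.}
We have $ML\tau_j\le n\tau$ and $ML/\tau_j\le n/\tau$, so the seeds again take $o(n)$ words. For one type and one depth satisfying~\eqref{eq:large}, the advice takes, up to polylogarithmic factors,
\[
\frac{n^2}{ab}\cdot2^j\Bigl(\frac{a}{\tau2^{2j/5}}\Bigr)^{3/2}\Bigl(\frac nb\Bigr)^{1/2}
\le\frac{n^{5/2}\,2^{2j/5}}{\tau^{3/2}\,b}\le\Bigl(\frac n\tau\Bigr)^{5/2}
\]
words. The last step uses $b\ge a>\tau2^{2j/5}$. The total is $O(n)$ for a large enough $c$.

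\subsection{Query Algorithm}
Start at the root. At a small node, scan its slots and output the occurrences of those with value $d$. At a large node, test whether $d$ has a preimage in the node, and visit both children if it does.

\paragraph{Correctness.}
A slot with value $d$ makes the test succeed at all of its large ancestors. It is therefore output exactly once, at its highest small ancestor. Nothing else is output.

\paragraph{Time Analysis.}
A node of depth $j$ costs $\Ot(\tau_j)$ time. At most $\occ$ tests succeed at each depth, so we visit at most $\min(2^j,2\occ+1)$ nodes of depth $j$. Splitting the sum where $2^j$ passes $2\occ+1$ gives two geometric series, and
\[
\sum_j\min(2^j,2\occ+1)\,\tau2^{-3j/5}=O\bigl(\tau(1+\occ)^{2/5}\bigr).
\]
This proves Theorem~\ref{thm:main}(ii).

\section{Counting}\label{sec:count}
So far we have treated the distance function as a black box. We now use the fact that its values come from sums $x_t+y_t$.

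\subsection{Filters for Addition}
Let $1\le R\le Q$ and $0<\varphi\le1$. An \emph{$(R,\varphi)$-filter} on $\Z_Q$ consists of
\begin{itemize}
\item at most $R$ subsets of $\Z_Q$, called \emph{test sets},
\item for each $z\in\Z_Q$, an \emph{exceptional set} $W_z\subseteq\Z_Q$ of size at most $\varphi Q$,
\item a set of \emph{good} pairs $(x,y)$, forming an $\Omega(1/\log Q)$ fraction of $\Z_Q^2$, and
\item for each good pair, an integer linear combination $\Phi_{x,y}$ of the indicator functions of the test sets, such that
\begin{equation}\label{eq:filter}
\Phi_{x,y}(z)=\one[z=x+y]\qquad\text{whenever }x\notin W_z\text{ and }y\notin W_z .
\end{equation}
\end{itemize}
We also require that, with $\Ot(Q)$ words of tables, we can test membership in each of these sets and evaluate $\Phi_{x,y}(z)$ in $\Ot(1)$ time.

The point of the definition is that a sum of any number of functions $\Phi_{x,y}$ is described by just $R$ coefficients.

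\begin{lemma}\label{lem:ternary}
For every $Q=3^D$ with $D\ge1$ and every $0<\varphi\le1$, there is an $(R,\varphi)$-filter on $\Z_Q$ with $R=O(Q^{54/55}/\varphi^2)$.
\end{lemma}

\begin{proof}
Write each residue as $x=\sum_{i<D}x_i3^i$ with digits $x_i\in\{-1,0,1\}$. Let $\agr(z,x)$ be the number of positions with $z_i=-x_i$. For fixed $z$ and uniform $x$, it is distributed as a binomial variable $Y$ with parameters $D$ and $1/3$. Markov's inequality applied to $(14/11)^Y$ gives, for every real $u$,
\[
\Pr[Y\ge u]\le p(u):=(12/11)^D(14/11)^{-u}.
\]
Let $k$ be the least integer with $p(k)\le\varphi$, so that $p(k)>11\varphi/14$. Put $W_z=\{x:\agr(z,x)>k\}$. Then $|W_z|\le\varphi Q$.

\emph{Good pairs.} Given $(x,y)$, let $s=x+y$, and let $K$ be the set of positions at which the digits $s_i$, $-x_i$, and $-y_i$ are all different. Define
\[
H=|K|+\agr(s,x)+\agr(s,y),
\]
and call the pair good if $H\ge7D/6-1$.

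Let $x$ and $y$ be uniform and independent. No carry enters position $i$ exactly when $|\sum_{j<i}(x_j+y_j)3^j|\le(3^i-1)/2$. This has probability $(3\cdot9^i+1)/(4\cdot9^i)\ge3/4$, and it is independent of $(x_i,y_i)$. If no carry enters and $x_i\ne y_i$, then $s_i\equiv x_i+y_i\pmod3$ differs from both $-x_i$ and $-y_i$. So $i\in K$ with probability at least $\frac34\cdot\frac23=\frac12$. The pairs $(s,x)$ and $(s,y)$ are both uniform, and hence $\mathbb E H\ge D/2+2D/3=7D/6$. Each position contributes at most $2$ to $H$. It follows that at least a $1/(2D)$ fraction of the pairs is good.

\emph{The functions.} For a good pair let $e^*=2k-\agr(s,x)-\agr(s,y)$ and
\[
\Phi_{x,y}(z)=\prod_{i\notin K}\one[z_i=s_i]\;\sum_{J\subseteq K,\ |J|\le e^*}(-1)^{|J|}\prod_{i\in J}\one[z_i\ne s_i].
\]
If $z$ differs from $s$ outside $K$, both sides of~\eqref{eq:filter} vanish. Otherwise $z$ differs from $s$ in some number $e$ of positions, all in $K$. Then $\Phi_{x,y}(z)=\sum_{0\le j\le e^*}(-1)^j\binom ej$, which we can evaluate in $\Ot(1)$ time. At each of these $e$ positions, $z_i$ equals exactly one of $-x_i$ and $-y_i$, while $s_i$ equals neither. Therefore
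\[
\agr(z,x)+\agr(z,y)=\agr(s,x)+\agr(s,y)+e .
\]
If $x,y\notin W_z$, the left side is at most $2k$, so $e\le e^*$. The alternating sum is then complete and equals $\one[e=0]$. This proves~\eqref{eq:filter}.

\emph{Test sets.} Each term of $\Phi_{x,y}$ depends on at most
\[
D-|K|+e^*=D+2k-H\le 2k+1-D/6
\]
digits of $z$. As test sets we take all sets $\{z:z_i=c_i\text{ for all }i\in J\}$ with $|J|\le2k+1-D/6$ and all $c_i\in\{-1,1\}$. Since $\one[z_i=0]=1-\one[z_i=1]-\one[z_i=-1]$, each term is an integer combination of their indicators.

The test sets correspond to the digit vectors with at least $7D/6-2k-1$ zeros. Their number is therefore at most $Q$, and at most
\[
Q\cdot p(7D/6-2k-1)=Q\cdot\frac{(12/11)^{3D}(14/11)^{1-7D/6}}{p(k)^2}=O\bigl(Q^{54/55}/\varphi^2\bigr).
\]
The last step holds because $\frac76\ln\frac{14}{11}-3\ln\frac{12}{11}>0.0203>\frac1{55}\ln3$.
\end{proof}

\subsection{Counting with a Filter}

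\begin{lemma}\label{lem:sketch}
Fix for each level $L\ge n^{1/6}$ a modulus $Q$ with $L\le Q=O(L)$. There is a common structure of $O(n)$ words with the following property. Consider any triple of such a level with $a>\sqrt n$, and any $(R,\varphi)$-filter on $\Z_Q$. W.h.p., $\Ot(R)$ further words and the tables of the filter suffice to compute every $|E(A,B,h,d)|$ in $\Ot(Q+\varphi b)$ time.
\end{lemma}

\begin{proof}
\emph{Keys.} For each level we use $\Theta(\log^2n)$ independent rounds. In round $j$ we choose a shift $\sigma_j$ and, for each block $t$, an offset $\omega_{j,t}$, all independent and uniform in $\Z_Q$. These take $\Ot(n/L)=o(n)$ words. For a given $h$, a block $t$ with label $(\ell,r)$ has the \emph{left key} and \emph{right key}
\[
\lfloor(\mu_t-\ell)/h\rfloor+\omega_{j,t}\qquad\text{and}\qquad\lfloor(r-\mu_t)/h\rfloor-\omega_{j,t}+\sigma_j
\]
in $\Z_Q$. A key is undefined if the position it uses is infinite.

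\emph{The common structure.} Fix a row $A$ with $|A|>\sqrt n$, a value of $h$, a round, and one of the two kinds of key. Map slot $q$ to the pair consisting of $\lfloor q/Q\rfloor$ and the key of its block, or to $\bot$ if there is no block or no key. Keys of distinct blocks are independent and uniform, so w.h.p.\ each pair has $O(\log n)$ preimages.

We apply Lemma~\ref{lem:chains} to all these maps, with $k$ a large enough power of $\lceil\log n\rceil$. By Lemma~\ref{lem:rows} their domains have total size $\Ot(n)$, so the advice takes $\Ot(n)/k=O(n)$ words. Here $|A|\le n^{5/6}$ and $Q=O(\sqrt n)$, so the seeds take $o(n)$ words.

Given $z$, we can enumerate $W_z$ in $\Ot(Q)$ time and invert each of the $|W_z|\lceil|A|/Q\rceil$ corresponding pairs in $\Ot(1)$ time. This lists all blocks of $A$ whose key is in $W_z$, in $\Ot(Q+\varphi|A|)$ time.

\emph{The data of a triple.} For an active block $t$, let $\xi_{j,t}$ be its left key in $A$ and $\eta_{j,t}$ its right key in $B$. The pair $(\xi_{j,t},\eta_{j,t})$ is uniform in $\Z_Q^2$, independently in each round. So w.h.p.\ it is good in some round, and we assign $t$ to the first such round. Define $c_t\in\{0,1\}$ by
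\[
\lfloor(x_t+y_t)/h\rfloor=\lfloor x_t/h\rfloor+\lfloor y_t/h\rfloor+c_t .
\]
Let $T_{j,c}$ be the set of active blocks that are assigned to round $j$ and have $c_t=c$. These sets partition the active blocks, and membership in them can be computed in $\Ot(1)$ time. For each $(j,c)$ we store, modulo $n$, the at most $R$ coefficients of
\[
\Psi_{j,c}=\sum_{t\in T_{j,c}}\Phi_{\xi_{j,t},\eta_{j,t}} .
\]

\emph{Queries.} Fix $j$ and $c$. If $c>d$, no block of $T_{j,c}$ lies in $E(A,B,h,d)$. Otherwise let $z=d-c+\sigma_j\in\Z_Q$. Both $d-c$ and $\lfloor x_t/h\rfloor+\lfloor y_t/h\rfloor$ lie in $[Q]$. Hence a block of $T_{j,c}$ lies in $E(A,B,h,d)$ exactly when $\xi_{j,t}+\eta_{j,t}=z$. By~\eqref{eq:filter}, the number of such blocks is
\[
\Psi_{j,c}(z)+\sum_{\substack{t\in T_{j,c}\\ \xi_{j,t}\in W_z\text{ or }\eta_{j,t}\in W_z}}
\Bigl(\one[z=\xi_{j,t}+\eta_{j,t}]-\Phi_{\xi_{j,t},\eta_{j,t}}(z)\Bigr).
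\]
We evaluate the first term modulo $n$ in $\Ot(R)=\Ot(Q)$ time. For the sum, we list the blocks of $A$ with left key in $W_z$ and the blocks of $B$ with right key in $W_z$. We remove duplicates and keep those in $T_{j,c}$. This takes $\Ot(Q+\varphi b)$ time. Adding over all $(j,c)$ gives the answer modulo $n$. This determines it, since a level has at most $n/2$ blocks.
\end{proof}

\subsection{Data Structure}
Let $\tau=n^{220/331}\log^cn$, and for each level let $Q$ be the least power of three that is at least $L$. We store the structure of Lemma~\ref{lem:rows} and the common structure of Lemma~\ref{lem:sketch}. The data for a triple depends on its type.
\begin{itemize}
\item If $a\le\tau$, we store nothing.
\item If $a>\tau$ and $L<n^{1/6}$, we store a table.
\item Otherwise we store the smaller of a table and the data of Lemma~\ref{lem:sketch}, using the filter of Lemma~\ref{lem:ternary} with $\varphi=\tau/b$.
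\end{itemize}

\paragraph{Space Analysis.}
There is at most one filter per type, and their tables take $\Ot(\sqrt n)$ words. The second case takes $\Ot((n/\tau)^2n^{1/6})=o(n)$ words. In the third case, a triple takes $\Ot(\min(L,\,L^{54/55}b^2/\tau^2))$ words. By~\eqref{eq:types} and $a>\tau$, one type takes $\Ot(\min(U,V))$ words, where
\[
U=\frac{n^3}{\tau b^2}\qquad\text{and}\qquad V=\frac{n^{3-1/55}\,b^{1/55}}{\tau^3}.
\]
Now
\[
\min(U,V)\le U^{1/111}V^{110/111}=(n/\tau)^{331/111},
\]
so the total space is $O(n)$ for a large enough $c$.

\subsection{Query Algorithm}
Depending on what is stored for the triple, we use a scan, a table lookup, or Lemma~\ref{lem:sketch}. Since $Q=O(n/\tau)$ and $\varphi b=\tau$ in the last case, each takes $\Ot(\tau)$ time. As $220/331<0.665$, this proves Theorem~\ref{thm:main}(iii).

\section{Existence below $n^{3/5}$}\label{sec:below}
The bound~\eqref{eq:space} is tight only when both rows have about $\tau$ slots. For $\tau=n^{3/5}$, such a triple has up to $L=n^{2/5}$ distances and can be given about $n^{1/5}$ words. To beat a scan, we thus need a filter with fewer than $\sqrt Q$ test sets. Lemma~\ref{lem:ternary} is far from this, but a large base and a convexity argument achieve it.

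\begin{lemma}\label{lem:sphere}
There are constants $C$ and $\delta>0$ such that, for every large enough $Q=C^D$, there is a $(Q^{1/3},Q^{-\delta})$-filter on $\Z_Q$.
\end{lemma}

\begin{proof}
Let $C=3^{72}$, and write residues in base $C$ with digits in $[C]$. Split $[C]$ into $27$ intervals of length $\lambda=C/27$, called \emph{cells}. Let $\langle u\rangle$ be the residue of $u$ modulo $C$ with absolute value at most $(C-1)/2$, and let $m$ be the mean of $\langle u\rangle^2$ for uniform $u$. Put
\[
G(z,x)=\sum_{i<D}\langle z_i-2x_i\rangle^2,\qquad W_z=\{x:G(z,x)>(m+1)D\}.
\]
Since $C$ is odd, for fixed $z$ and uniform $x$ the residues $z_i-2x_i$ are independent and uniform. By Hoeffding's inequality, each of the events $G(z,x)>(m+1)D$ and $G(z,x)<(m-1)D$ has probability at most $\exp(-2D/C^4)=Q^{-\delta}$, where $\delta=2/(C^4\ln C)$.

\emph{Good pairs.} Given $(x,y)$, let $s=x+y$ and $u_i=\langle s_i-2x_i\rangle$. Position $i$ is \emph{safe} if $|u_i|\le(C-1)/2-\lambda-2$. The pair is good if at most $2D/9$ positions are unsafe and both $G(s,x)$ and $G(s,y)$ are at least $(m-1)D$. For a uniform pair, $(s,x)$ and $(s,y)$ are uniform, and a position is unsafe with probability $(2\lambda+4)/C\le1/9$. By Markov's inequality, the fraction of good pairs is at least $1/2-2Q^{-\delta}\ge1/4$.

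\emph{Test sets.} At most $2^D\binom{5D}{D}\le64^D$ vectors $e\in\Z^D$ have $\|e\|_1\le4D$. So we can greedily color $\Z_Q$ with $64^D$ colors such that distinct residues of equal color have digit vectors at $\ell_1$-distance more than $4D$. We store this coloring in a table.

For a good pair, let $\Phi_{x,y}$ be the indicator of the set of all $z$ such that
\begin{itemize}
\item $z$ and $s$ have the same color,
\item $z_i$ and $s_i$ are in the same cell at every position, and
\item $z_i=s_i$ at every unsafe position.
\end{itemize}
These are the test sets. Each is specified by a color, $D$ cells, the unsafe positions, and their digits. Their number is at most $(64\cdot27\cdot2\cdot C^{2/9})^D\le Q^{1/3}$, because $3456\le3^8=C^{1/9}$.

\emph{Verification of~\eqref{eq:filter}.} Clearly $\Phi_{x,y}(s)=1$. Let $z\ne s$ satisfy $\Phi_{x,y}(z)=1$, and put $e_i=z_i-s_i$. We must show that $x$ or $y$ lies in $W_z$. Let $\kappa_i\in\{0,1\}$ be the carry into position $i$, so that $s_i\equiv x_i+y_i+\kappa_i$ and $2y_i-s_i\equiv u_i-2\kappa_i\pmod C$. At a safe position, $|e_i|<\lambda$ gives the integer identities
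\[
\langle z_i-2x_i\rangle=u_i+e_i,\qquad
\langle2y_i-s_i\rangle=u_i-2\kappa_i,\qquad
\langle2y_i-z_i\rangle=u_i-2\kappa_i-e_i .
\]
Replacing $s$ by $z$ therefore changes the contribution of this position to $G(\cdot,x)+G(\cdot,y)$ by
\[
2e_i^2+4\kappa_ie_i\ \ge\ 2e_i^2-4|e_i|\ \ge\ 2|e_i|-4 .
\]
The last inequality says $(|e_i|-1)(|e_i|-2)\ge0$, which holds for integers. At an unsafe position $e_i=0$ and nothing changes, so the same lower bound holds. By the coloring, $\|e\|_1>4D$. Hence
\[
G(z,x)+G(z,y)\ge2(m-1)D+2\|e\|_1-4D>2(m+1)D ,
\]
and so $x\in W_z$ or $y\in W_z$.
\end{proof}

\paragraph{Data structure.}
Let $\gamma=\min(\delta/18,1/200)$ and $\tau=n^{3/5-\gamma}$. For each level, let $Q$ be the least power of $C$ that is at least $L$. We treat each triple by the first rule that applies.
\begin{enumerate}
\item If $a\le\tau$, use a scan.
\item If $L<n^{1/6}$, use a table.
\item If $b\ge n^{3/5+2\gamma}$, use Lemma~\ref{lem:range} with parameter $\tau$.
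\item Otherwise, use Lemma~\ref{lem:sketch} with the filter of Lemma~\ref{lem:sphere}.
\end{enumerate}

\paragraph{Analysis.}
There are $\Ot(n^{4/5+2\gamma})$ triples with $a>\tau$, and each has $L\le n^{2/5+\gamma}$. Rule 2 therefore takes $\Ot(n^{29/30+2\gamma})$ words, and rule 4 takes $\Ot(n^{14/15+7\gamma/3})$ words. By the middle expression in~\eqref{eq:space}, rule 3 takes $\Ot(n^{1-\gamma/2})$ words. Together with the seeds and the common structures, the space is $O(n)$.

The first three rules answer an elementary existence query in $\Ot(\tau)$ time. Under rule 4 we have $Q=O(\tau)$ and
\[
Q^{-\delta}b\le n^{-\delta/6}\cdot n^{3/5+2\gamma}\le\tau ,
\]
so the time is again $\Ot(\tau)$. This proves Theorem~\ref{thm:further}(ii) with $\epsilon=\gamma/2$.

\section{Conclusion}
In linear space, the exponent $2/3$ can be lowered for existence, counting, and reporting, and for existence the optimal exponent is strictly below $3/5$. It remains open whether $\Ot(\sqrt n)$ time is possible in near-linear space.

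Our reduction suggests one route. If every function on $M$ points could be inverted in $\Ot(\tau)$ time with $\Ot(M/\tau)$ words, matching the lower bound of Yao~\cite{Yao90}, then~\eqref{eq:types} would give $\Ot(\sqrt n)$ time for existence in $\Ot(n)$ space. For counting, any polynomial improvement of the trade-off in Lemma~\ref{lem:ternary} lowers the exponent. We do not know whether exact counting can be made as fast as existence.

\end{document}
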